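\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dens}{dens}
\newcommand{\vL}{\varLambda}
\newcommand{\vU}{\varUpsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Repeated supertiles and singular diffraction]{Repeated
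  supertiles and the singular diffraction\\[2mm]
  of a binary non-Pisot inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The self-similar tiling of the line defined by $0\mapsto 0111$,
  $1\mapsto 0$ is known to have singular continuous diffraction, except
  for one Bragg peak at the origin. We give a short proof of this
  theorem that needs no renormalisation equations, Lyapunov exponents
  or equidistribution results. It rests on the observation that a
  translation by the length of a large supertile reproduces more than
  half of the tiling. The same argument determines the type of the
  entire dynamical spectrum.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Primitive inflation rules give rise to strictly ergodic dynamical
systems, see \cite{Q,Sol,TAO} for background, but it is often hard to
decide whether their spectrum has an absolutely continuous part. For the
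non-Pisot rule $0\mapsto 0111$, $1\mapsto 0$, realised with intervals of
natural length, Baake, Frank, Grimm and Robinson \cite{BFGR} proved that
the diffraction consists of a Bragg peak at $0$ and a singular continuous
measure, for arbitrary complex weights. They derived a matrix cocycle
from the renormalisation of the pair correlations, and bounded its
Lyapunov exponents by means of a numerical integration.

This method has since been extended to the rules $0\mapsto 01^m$,
$1\mapsto 0$ in \cite{BGrM}, to general primitive inflations in
\cite{BGaM}, and to the dynamical spectrum in \cite{BS20,BS22}. The
simplest treatment of the example that we know of comes from an invariant
section of the cocycle, which was found by Rajabzadeh and Safaee
\cite{RaSa}. As Solomyak \cite{Sol25} points out, it implies that both
exponents vanish, so that the numerical step can be dropped. This route
still uses Oseledets' theorem, a Mahler measure, an equidistribution
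result to pass from the $2$-torus to a line in it, and a criterion that
converts a bound on the exponents into singularity.

Here, we dispense with the cocycle altogether. With $\lambda$ denoting
the inflation multiplier, we compare the tiling with its translate by
$\lambda^n$. Inspection of two words shows that they agree on a union of
long intervals of density
\begin{equation}\label{eq:alpha}
   \alpha \, = \, \frac{\lambda+11}{3\,(\lambda+6)}
   \, \approx \, 0.534 \, .
\end{equation}
Since $\alpha>\frac{1}{2}$, the rest of the line cannot cancel the
contribution of these intervals to a correlation at distance $\lambda^n$.
An absolutely continuous component would thus contradict the
Riemann--Lebesgue lemma. The same estimate also excludes all Bragg peaks
other than the central one.

The principle behind this argument is classical, and known as
\emph{partial rigidity}. Repeated supertiles were used by Dekking and
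Keane \cite{DK} to show that substitution systems are not mixing, and by
Solomyak \cite{Sol} for self-similar tilings; see \cite{DMR} for a recent
study of rigidity constants. That a constant above $\frac{1}{2}$ forces a
transformation to have singular spectrum is attributed to Baxter in
\cite[Sec.~1.2]{Abd}, where one also finds a short proof by Ryzhikov. Our
treatment of the point spectrum is the usual Pisot-type argument; compare
\cite{Sol}. What we add is the count in Lemma~\ref{lem:repeat}, which
shows that the present inflation lies above the threshold, and which we
have not found in the literature. The required versions of the classical
arguments are proved below, and no result of \cite{BFGR} is used.
\smallskip

Section~\ref{sec:prelim} fixes the notation and collects the standard
tools, namely unique ergodicity and the spectral theorem. In
Section~\ref{sec:repeat}, we count the repetitions and turn the result
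into an inequality for correlations. Section~\ref{sec:spec} then derives
the dynamical spectrum and the main result, Theorem~\ref{thm:main}, and
closes with a comment on the scope of the method.

\section{Setting and preliminaries}\label{sec:prelim}

\subsection{Inflation rule and hull}
Let $\varrho$ be the primitive substitution given by $\varrho(0)=0111$
and $\varrho(1)=0$. The eigenvalues of its substitution matrix
$\left(\begin{smallmatrix} 1 & 1 \\ 3 & 0\end{smallmatrix}\right)$ are
$\lambda = \frac{1}{2}\bigl(1+\sqrt{13}\,\bigr)$ and $1-\lambda$, where
\[
   \lambda^2 \, = \, \lambda + 3 \quad\text{and}\quad
   2 \, < \, \lambda \, < \, 3 \, .
\]
The right Perron--Frobenius eigenvector gives the letter frequencies
$\nu_0 = \lambda^{-1}$ and $\nu_1 = 3\lambda^{-2}$. In line with the left
one, we represent $0$ and $1$ by intervals (or tiles) of lengths
$\lambda$ and $1$. The \emph{length} of a word will always mean the total
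length of its tiles, which is multiplied by $\lambda$ under $\varrho$. In
the resulting tilings, the tiles of type $0$ and $1$ cover the
proportions
\begin{equation}\label{eq:cover}
   \frac{\lambda\,\nu_0}{\lambda\,\nu_0+\nu_1}
   \, = \, \frac{\lambda^2}{\lambda+6} \quad\text{and}\quad
   \frac{\nu_1}{\lambda\,\nu_0+\nu_1} \, = \, \frac{3}{\lambda+6}
\end{equation}
of the line, respectively.

Let $w$ be the bi-infinite fixed point of $\varrho^2$ with seed $0|0$.
Its right half, $v=0111000\ldots$, satisfies $v=\varrho(v)$. We write
$\vL^w$ for the set of left endpoints of the corresponding tiles, placed
so that the tiles in $[0,\infty)$ spell $v$. The \emph{hull} $\YY$ is the
closure of $\{\vL^w - t : t\in\RR\}$ in the local topology, in which two
sets are close when, after a small translation, they agree on a large
interval around $0$. Each $\vL\in\YY$ has density
$\dens(\vL)=\lambda^2/(\lambda+6)$. It splits as
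$\vL^{(0)}\,\dot{\cup}\,\vL^{(1)}$, where the type of a point can be read
off from the distance to its right neighbour.

For a bounded interval $J$, let
$\MM_J(g) = \frac{1}{|J|}\int_J g(x) \dd x$ denote the average of a
function $g$ over $J$. The following property is shared by all primitive
inflation tilings of the line; see \cite{Q,Sol,TAO}.

\begin{fact}\label{fact:ue}
  The hull\/ $\YY$ is compact and carries a unique translation invariant
  probability measure\/ $\mu$, which is ergodic. If\/ $F\in C(\YY)$ and\/
  $g(x)=F(\vL-x)$, the averages\/ $\MM_J(g)$ converge to\/
  $\int_{\YY} F \dd\mu$ as\/ $|J|\to\infty$, uniformly in\/ $\vL\in\YY$
  and in the position of\/ $J$. \qed
\end{fact}

\subsection{Spectral measures and diffraction}
The translations act on $L^2(\YY,\mu)$ as a strongly continuous unitary
group, via $(U_t F)(\vL) = F(\vL-t)$. We use the inner product
$\langle F,G\rangle = \int_{\YY} F\,\overline{G}\dd\mu$, with norm
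$\|\cdot\|$. By Stone's theorem \cite[Sec.~VIII.4]{RS}, one has
$U_t = \int_{\RR}\ee^{2\pi\ii kt}\dd P(k)$ with a projection-valued
measure $P$. The \emph{spectral measure} of $F$ is the finite, positive
measure given by $\sigma_F(\cE)=\|P(\cE)F\|^2$. For any Borel set
$\cE\subseteq\RR$, the function $G=P(\cE)F$ satisfies
\begin{equation}\label{eq:spec}
   \langle U_t G, G\rangle \, =
   \int_{\cE} \ee^{2\pi\ii kt} \dd\sigma_F(k) \, .
\end{equation}
Moreover, $P(\{0\})$ projects to the invariant functions. They are
constant by ergodicity, whence
$\sigma_F(\{0\}) = \bigl|\int_{\YY} F\dd\mu\bigr|^2$.

Now, fix weights $u=(u_0,u_1)\in\CC^2$ and some $\vL\in\YY$. Consider the
Dirac comb $\omega=\sum_{y\in\vL}u(y)\,\delta_y$, where $u(y)=u_i$ for
$y\in\vL^{(i)}$, and let $\omega_r$ be its restriction to $[-r,r]$. With
a tilde denoting reflection in $0$ combined with complex conjugation, the
\emph{autocorrelation} of $\omega$ is the vague limit
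\begin{equation}\label{eq:gamma}
   \gamma_u \, = \lim_{r\to\infty}
   \frac{\omega_r * \widetilde{\omega_r}}{2r}
   \, = \, \dens(\vL) \sum_{i,j\in\{0,1\}}
   \overline{u_i}\;\vU_{ij}\, u_j \, .
\end{equation}
Here, the \emph{pair correlation measure} $\vU_{ij}$ is the pure point
measure that has the mass
$\dens\bigl(\vL^{(i)}\cap(\vL^{(j)}-z)\bigr)/\dens(\vL)$ at $z$. Due to
unique ergodicity, these limits exist and do not depend on $\vL$; see
\cite[Ch.~9]{TAO}. Being positive definite, $\gamma_u$ has a Fourier
transform $\widehat{\gamma_u}$, the \emph{diffraction measure}. It is the
unique positive measure with
\begin{equation}\label{eq:FT}
   \bigl(\psi * \widetilde{\psi} * \gamma_u\bigr)(t) \, =
   \int_{\RR} \ee^{2\pi\ii kt}\,
   \bigl|\widehat{\psi}(k)\bigr|^2 \dd\widehat{\gamma_u}(k)
\end{equation}
for all $\psi\in C_{\mathsf{c}}(\RR)$ and $t\in\RR$, where
$\widehat{\psi}(k)=\int_{\RR}\ee^{-2\pi\ii kx}\psi(x)\dd x$; see
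\cite[\S 4]{BF}. The link between the two kinds of measures goes back to
Dworkin \cite{Dwo}.

\begin{lemma}\label{lem:dworkin}
  Let\/ $\psi\in C_{\mathsf{c}}(\RR)$, and define\/ $F\in C(\YY)$ by\/
  $F(\vL)=\sum_{y\in\vL}u(y)\,\psi(-y)$. Then,
\[
   \sigma_F \, = \, \bigl|\widehat{\psi}\,\bigr|^2\,\widehat{\gamma_u}
   \quad\text{and}\quad
   \int_{\YY} F \dd\mu \, = \, \widehat{\psi}(0)\,
   \dens(\vL)\,(\nu_0 u_0+\nu_1 u_1) \, .
\]
\end{lemma}

\begin{proof}
  Put $g=\psi*\omega$, so that $g(x)=F(\vL-x)$. The functions
  $g_r=\psi*\omega_r$ are uniformly bounded, and differ from
  $g\,1_{[-r,r]}$ only within a fixed distance from $\pm r$. By
  Fact~\ref{fact:ue}, we thus get
\[
   \bigl(\psi * \widetilde{\psi} * \gamma_u\bigr)(t) \, =
   \lim_{r\to\infty} \frac{1}{2r}\int_{\RR}
   g_r(x+t)\,\overline{g_r(x)} \dd x
   \, = \, \langle U_t F, F\rangle \, .
\]
  A comparison of Eqs.~\eqref{eq:spec} and \eqref{eq:FT} gives the first
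  claim. The second one follows in the same way from
  $\int_{\RR} g_r(x)\dd x = \widehat{\psi}(0)\,\omega([-r,r])$.
\end{proof}

\section{Repetitions and correlations}\label{sec:repeat}

\subsection{Repeated supertiles}
Set $W_n=\varrho^n(1)$ for $n\geqslant 0$. This word has length
$\lambda^n$. Since $\varrho^n(0)=W_{n+1}$, we have the recursion
\begin{equation}\label{eq:rec}
   W_{n+1} \, = \, W_n \, W_{n-1} W_{n-1} W_{n-1}
\end{equation}
for $n\geqslant 1$. In particular, $W_n$ is then a prefix of $W_{n+1}$.

\begin{lemma}\label{lem:repeat}
  For each\/ $n\geqslant 3$, the half-line\/ $[0,\infty)$ can be cut into
  intervals of length at least\/ $\lambda^{n-1}$, each labelled either
  good or bad, such that the following properties hold.
\begin{enumerate}\itemsep=2pt
\item If\/ $J$ is good, one has\/
  $\vL^w\cap(J+\lambda^n) = (\vL^w\cap J)+\lambda^n$.
\item The proportion of\/ $[0,L]$ that is covered by good intervals
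  tends to the number\/ $\alpha$ from Eq.~\eqref{eq:alpha} as\/
  $L\to\infty$, and\/ $\alpha>\frac{1}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
  As $v=\varrho^n(v)$, the half-line is a concatenation of supertiles
  $W_{n+1}=\varrho^n(0)$ and $W_n=\varrho^n(1)$. They form a copy of the
  original tiling of $[0,\infty)$, scaled by $\lambda^n$, and hence cover
  the proportions from Eq.~\eqref{eq:cover}.

  A supertile $W_n$ has length $\lambda^n$ and is followed by $W_n$ or
  $W_{n+1}$, both of which begin with $W_n$. It is thus repeated at
  distance $\lambda^n$, and we declare all of it to be good.

  For a supertile $W_{n+1}$, Eq.~\eqref{eq:rec} together with the prefix
  property of $W_{n-2}$ gives
\[
   W_{n+1} \, = \;
   \underbrace{\,\boxed{W_{n-1}W_{n-2}}\;W_{n-2}W_{n-2}\,}_{W_n}\;\;
   \underbrace{\,\boxed{W_{n-1}W_{n-2}}\;\cdots\cdots\,}
      _{W_{n-1}W_{n-1}W_{n-1}} \, .
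\]
  The second box starts at distance $\lambda^n$ from the first. We
  declare the first box to be good, and the entire remainder of this
  supertile to be one bad interval. The good part makes up the fraction
  $(\lambda^{n-1}+\lambda^{n-2})/\lambda^{n+1}=\lambda^{-2}+\lambda^{-3}$
  of the supertile.

  Each of our intervals contains a copy of $W_{n-1}$, and (1) holds by
  construction. With $\lambda^{-1}=(\lambda-1)/3$, the good intervals
  cover the proportion
\[
   \frac{3}{\lambda+6} + \frac{\lambda^2}{\lambda+6}\,
   \bigl(\lambda^{-2}+\lambda^{-3}\bigr)
   \, = \, \frac{4+\lambda^{-1}}{\lambda+6}
   \, = \, \frac{\lambda+11}{3\,(\lambda+6)} \, = \, \alpha \, .
\]
  Finally, $\alpha>\frac{1}{2}$ is equivalent to $\lambda<4$.
\end{proof}

\begin{remark}
  The second word in the boxes is needed. The supertiles $W_n$ alone give
  the proportion $3/(\lambda+6)$, and boxes that only contain $W_{n-1}$
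  raise it to $4/(\lambda+6)$, which is still below $\frac{1}{2}$. \exend
\end{remark}

\subsection{An inequality for correlations}
We now average over the good and the bad intervals separately. On the
former, the shift by $\lambda^n$ has almost no effect, while a trivial
bound suffices on the latter.

\begin{prop}\label{prop:rigid}
  For every\/ $F\in L^2(\YY,\mu)$, one has
\[
   \limsup_{n\to\infty}\,
   \bigl|\langle U_{\lambda^n} F, F\rangle - \alpha\,\|F\|^2\bigr|
   \, \leqslant \, (1-\alpha)\,\|F\|^2 .
\]
\end{prop}

\begin{proof}
  The map $F\mapsto\langle U_t F,F\rangle$ is continuous on
  $L^2(\YY,\mu)$, uniformly in $t$. By approximation and scaling, we may
  thus assume that $F$ is continuous with $|F|\leqslant 1$. Put
  $s=\|F\|^2$, $g(x)=F(\vL^w-x)$ and $h(x)=g(x+\lambda^n)$, and let
  $\varepsilon>0$.

  By uniform continuity, there is an $R>0$ such that
  $|F(\vL)-F(\vL')|\leqslant\varepsilon$ whenever $\vL,\vL'\in\YY$ agree
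  on $[-R,R]$. For all sufficiently large $n$, we have
  $4R\leqslant\varepsilon\lambda^{n-1}$ and, by Fact~\ref{fact:ue},
\begin{equation}\label{eq:uniform}
   \bigl|\MM_J\bigl(|g|^2\bigr)-s\bigr| \, \leqslant \, \varepsilon
   \quad\text{for all intervals $J$ with $|J|\geqslant\lambda^{n-1}$.}
\end{equation}
  Fix such an $n\geqslant 3$, and let $J$ be one of the intervals from
  Lemma~\ref{lem:repeat}.

  If $J$ is good, we have $|h-g|\leqslant\varepsilon$ on $J$, except
  within distance $R$ from its two endpoints, where $|h-g|\leqslant 2$.
  Hence, $\MM_J(|h-g|)\leqslant\varepsilon+4R/|J|\leqslant 2\varepsilon$,
  and Eq.~\eqref{eq:uniform} yields
\[
   \bigl|\MM_J(h\,\overline{g}) - s\bigr|
   \, \leqslant \, 3\varepsilon \, .
\]
  If $J$ is bad, we use $|h\,\overline{g}|\leqslant
  \frac{1}{2}\bigl(|h|^2+|g|^2\bigr)$ and apply Eq.~\eqref{eq:uniform} to
  $J+\lambda^n$ and to $J$, which gives
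\[
   \bigl|\MM_J(h\,\overline{g})\bigr|
   \, \leqslant \, s+\varepsilon \, .
\]
  Now, let $L>0$ be one of the cutting points, and $\alpha_L$ the good
  proportion of $[0,L]$. Adding the above estimates with weights $|J|/L$,
  we find
\[
   \bigl|\MM_{[0,L]}(h\,\overline{g}) - \alpha_L\, s\bigr|
   \, \leqslant \, (1-\alpha_L)\, s + 3\varepsilon \, .
\]
  As $L\to\infty$, we have $\alpha_L\to\alpha$, while
  $\MM_{[0,L]}(h\,\overline{g})\to\langle U_{\lambda^n}F,F\rangle$ by
  Fact~\ref{fact:ue}. Since $\varepsilon$ was arbitrary, the claim
  follows.
\end{proof}

\section{Spectral consequences and outlook}\label{sec:spec}

\subsection{Dynamical spectrum}
Proposition~\ref{prop:rigid} controls the absolutely continuous part and
the pure point part at the same time.

\begin{theorem}\label{thm:dyn}
  For every\/ $F\in L^2(\YY,\mu)$, the spectral measure\/ $\sigma_F$ has
  no absolutely continuous part, and no atom at any\/ $k\ne 0$.
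\end{theorem}

\begin{proof}
  Let $\cE$ be a Borel set. Applying Proposition~\ref{prop:rigid} to
  $P(\cE)F$, we see from Eq.~\eqref{eq:spec} that
\begin{equation}\label{eq:key}
   \limsup_{n\to\infty}\,\biggl|\int_{\cE}\ee^{2\pi\ii k\lambda^n}
   \dd\sigma_F(k) - \alpha\,\sigma_F(\cE)\biggr|
   \, \leqslant \, (1-\alpha)\,\sigma_F(\cE) \, .
\end{equation}

  First, take for $\cE$ the complement of a Lebesgue null set that
  carries the singular part of $\sigma_F$. The restriction of $\sigma_F$
  to $\cE$ is then the absolutely continuous part, and the integral in
  Eq.~\eqref{eq:key} tends to $0$ by the Riemann--Lebesgue lemma. This
  leaves us with $\alpha\,\sigma_F(\cE)\leqslant(1-\alpha)\,\sigma_F(\cE)$,
  whence $\sigma_F(\cE)=0$ because $\alpha>\frac{1}{2}$.

  Next, assume $\sigma_F(\{k\})>0$ and take $\cE=\{k\}$. With
  $z_n=\ee^{2\pi\ii k\lambda^n}$, Eq.~\eqref{eq:key} says that
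  $\limsup_{n}|z_n-\alpha|\leqslant 1-\alpha$. Since
  $|z-\alpha|^2=(1-\alpha)^2+\alpha\,|z-1|^2$ holds on the unit circle,
  we get $z_n\to 1$. In other words, $k\lambda^n\in\varepsilon_n+\ZZ$
  with real numbers $\varepsilon_n\to 0$. Due to $\lambda^2=\lambda+3$,
  the numbers $\varepsilon_{n+2}-\varepsilon_{n+1}-3\,\varepsilon_n$ are
  integers, so they vanish for all large $n$. For these $n$, we thus have
\[
   \varepsilon_n \, = \, a\,\lambda^n + b\,(1-\lambda)^n
\]
  with constants $a$ and $b$. As $\lambda>|1-\lambda|>1$, this can only
  tend to $0$ if $a=b=0$. Then, $k\lambda^n$ and $k\lambda^{n+1}$ are
  both integers for large $n$, and the irrationality of $\lambda$ forces
  $k=0$.
\end{proof}

\subsection{Conclusions for the diffraction}
We can now read off the main result of \cite{BFGR}.

\begin{theorem}\label{thm:main}
  For all\/ $\vL\in\YY$ and all\/ $u\in\CC^2$, the diffraction measure is
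  of the form
\[
   \widehat{\gamma_u} \, = \, I_0\,\delta_0 +
   \bigl(\widehat{\gamma_u}\bigr)_{\mathsf{sc}} \, ,
   \quad\text{with}\quad
   I_0 \, = \, \bigl|\dens(\vL)\,(\nu_0 u_0+\nu_1 u_1)\bigr|^2 .
\]
  In particular, $\bigl(\widehat{\gamma_u}\bigr)_{\mathsf{ac}}=0$. The
  singular continuous part\/
  $\bigl(\widehat{\gamma_u}\bigr)_{\mathsf{sc}}$ is non-zero whenever\/
  $u\ne 0$.
\end{theorem}

\begin{proof}
  Given $r>0$, choose a non-negative $\psi\in C_{\mathsf{c}}(\RR)$ of
  integral $1$, with support so close to $0$ that $\widehat{\psi}$ has no
  zero in $[-r,r]$. With $F$ as in Lemma~\ref{lem:dworkin}, we have
  $\widehat{\gamma_u}=|\widehat{\psi}\,|^{-2}\sigma_F$ on this interval.
  By Theorem~\ref{thm:dyn}, and since $r$ was arbitrary,
  $\widehat{\gamma_u}$ has no absolutely continuous part and no atom away
  from $0$. As $\widehat{\psi}(0)=1$, Lemma~\ref{lem:dworkin} also gives
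  $\widehat{\gamma_u}(\{0\})=\bigl|\int_{\YY}F\dd\mu\bigr|^2=I_0$.

  If the singular continuous part vanishes, $\gamma_u$ is $I_0$ times
  Lebesgue measure. For $u\ne 0$, this is impossible because
  $\gamma_u(\{0\})=\dens(\vL)\bigl(\nu_0|u_0|^2+\nu_1|u_1|^2\bigr)>0$.
\end{proof}

The version for the pair correlation measures follows at
once.\footnote{In the first arXiv version of \cite{BFGR}, the coefficient
  of $\delta_0$ in this formula appears as $\nu_i\,\nu_j$. The extra
  factor $\dens(\vL)$ is forced by Eq.~\eqref{eq:gamma} and the value of
  $I_0$, both of which agree with that paper.}

\begin{coro}\label{coro:pair}
  For all\/ $i,j\in\{0,1\}$, one has\/
  $\widehat{\vU}_{ij} = \dens(\vL)\,\nu_i\,\nu_j\,\delta_0 +
  \bigl(\widehat{\vU}_{ij}\bigr)_{\mathsf{sc}}$, where the singular
  continuous part is non-zero.
\end{coro}

\begin{proof}
  By polarisation of Eq.~\eqref{eq:gamma}, each $\vU_{ij}$ is a linear
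  combination of four measures $\gamma_u$. The same linear combination of
  the formulas from Theorem~\ref{thm:main} gives the stated form. Without
  a singular continuous part, the pure point measure $\vU_{ij}$ would be
  a non-zero multiple of Lebesgue measure, which is absurd.
\end{proof}

\subsection{Outlook}
For the rule $0\mapsto 01^m$, $1\mapsto 0$ with $m\geqslant 2$ and
$\lambda^2=\lambda+m$, the construction of Lemma~\ref{lem:repeat} gives
the proportion $(m+1+\lambda^{-1})/(\lambda+2m)$, which exceeds
$\frac{1}{2}$ precisely when $m\leqslant 4$. The threshold itself cannot
be lowered in general, as there are transformations with rigidity
constant $\frac{1}{2}$ and a Lebesgue component \cite[Sec.~3]{Abd}. So,
our count does not replace the cocycle methods for the entire family
treated in \cite{BGrM}. It does, however, provide a quick test that can
be tried on any inflation rule before Lyapunov exponents are invoked.

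\end{document}
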